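# A Short Proof that Simulation Implies Refinement for Probabilistic Event Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probabilistic rely-guarantee calculus of McIver, Rabehaja and Struth rests on the theorem that t-simulation between event structures implies sequential refinement. We give a short, self-contained proof. A simulation is applied to whole executions, where it merely deletes and appends steps that leave the state unchanged, and a scheduler is recovered from the result by one division. The argument needs fewer hypotheses than the original and settles two points about termination that the original leaves unresolved.

## 1 Introduction

Reasoning about probabilistic concurrent programs often requires two orders: one that is preserved by parallel composition and one that compares outcomes. McIver, Rabehaja and Struth [5] extend Jones' rely-guarantee method [2] along these lines. They model programs by bundle event structures [3] labelled with sequential probabilistic programs [4], a model also developed in Rabehaja's thesis [8]. Their central theorem [5, Thm. 4.13] connects the two orders: for feasible and terminating event structures,

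$$\mathcal E\sqsubseteq_{\rm sim}\mathcal F\quad\Longrightarrow\quad\mathcal E\sqsubseteq\mathcal F .$$

The soundness of their concurrency rule is derived from this implication.

The proof in [5], which is the only one known to us, writes down a scheduler of $\mathcal F$ in terms of a scheduler of $\mathcal E$. Its formula involves minimal preimages of traces and products of weights along sequences of stuttering events. A summation over these sequences checks that the weights are normalised, and a nested induction computes the resulting run. The scheduler is then extended to reach maximal traces, and a partition argument compares the outcomes.

In this paper, we apply the simulation to executions instead. Deleting the stuttering steps of an execution and appending some skips is immediate, and it changes neither the initial nor the final state. The normalisation and the nested induction then reduce to two observations: an unfinished execution has exactly one next step, and a nonempty trace is entered by exactly one previous step.

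The ingredients have a history. Matching executions across a probabilistic simulation is the theme of Segala's execution correspondence theorem [9]. Removing the memory of a scheduler by taking conditional probabilities goes back to Derman and Strauch [1], and the normalisation factor in [5] is an instance of that idea. Laroche, Tachet des Combes and Buckman [6] give a general version and advocate it for simplifying proofs. Initial distributions of full support are a standard device for Markov decision processes [7]. We prove everything we need from these ideas, and we use only definitions from [5].

In summary, our contribution is a simpler proof of the theorem, based on a notion of *admissible random execution* that is preserved by simulations and realised by schedulers. Sections 2 and 3 recall the model. Section 4 contains the entire proof. Section 5 compares it with the original on a small example.

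## 2 Sequential probabilistic programs

We fix a finite state space $\Omega$. The set of distributions on $\Omega$ is $\mathbb D\Omega$, and $\delta_t$ is the point distribution at $t$. The *mass* of a nonnegative vector $\mu\in\mathbb R^\Omega$ is $\mu(\Omega)=\sum_u\mu(u)$.

A *program* $r$ assigns to each state $t$ a nonempty, closed and convex set $r(t)\subseteq\mathbb D\Omega$. The program $\mathtt{skip}$, written $\delta$, has $\delta(t)=\{\delta_t\}$. A *test* $b$ assigns to each $t$ a subset of $\{\delta_t\}$. Programs and tests are ordered by

$$r\sqsubseteq_{\mathbb H}r'\iff r(t)\subseteq r'(t)\text{ for every }t\in\Omega .$$

It is convenient to absorb weights into distributions. For a program or test $r$, let

$$K_t(r)=\{0\}\cup\{c\mu\mid c\ge0,\ \mu\in r(t)\}.$$

This cone grows with $r$. It is also closed under finite or convergent sums. Indeed, if $\mu_i\in r(t)$, $c_i\geq 0$ and $c=\sum_ic_i$ is positive and finite, then $\sum_i(c_i/c)\mu_i$ lies in the closed convex set $r(t)$.

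## 3 Event structures with internal probability

A *bundle event structure with internal probability* (ipBES) $\mathcal E$ has a set of events, conflict and bundle relations, a family of sets of final events, and a labelling $\lambda$ of events by programs or tests [5, Def. 4.1]. The two relations determine a set $\mathcal T(\mathcal E)$ of finite sequences of events, called *traces*. We only need the fact that this set is prefix-closed and contains the empty trace $\emptyset$.

A trace is *maximal* if it has no proper extension, and $\mathcal T_{\max}(\mathcal E)$ is the set of maximal traces. The structure is *feasible* if, for every non-maximal trace $\alpha$ and every state $t$, some trace $\alpha e$ has $\lambda(e)(t)\ne\emptyset$.

### 3.1 Schedulers and sequential refinement

**Definition 3.1.** A *scheduler* $\sigma$ on $\mathcal E$ chooses a vector $\sigma(\alpha)(e,t)\in K_t(\lambda(e))$ for each trace $\alpha e$ and state $t$, such that

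$$\sum_{e:\ \alpha e\in\mathcal T(\mathcal E)}\sigma(\alpha)(e,t)(\Omega)=1\qquad\text{for every non-maximal }\alpha\text{ and every }t.$$

This is [5, Def. 4.2], whose weight $w(e,t)$ is the mass of $\sigma(\alpha)(e,t)$.

The *complete run* $\varphi$ of $\sigma$ from $\nu\in\mathbb D\Omega$ is given by

$$\varphi(\emptyset)=\nu,\qquad\varphi(\alpha e)(u)=\sum_{t\in\Omega}\varphi(\alpha)(t)\,\sigma(\alpha)(e,t)(u),\tag{1}$$

and its outcome is $\sigma_\nu(\mathcal E)=\sum_{\alpha\in\mathcal T_{\max}(\mathcal E)}\varphi(\alpha)$. We write $\sigma_s(\mathcal E)$ when $\nu=\delta_s$. By linearity,

$$\sigma_\nu(\mathcal E)=\sum_{t\in\Omega}\nu(t)\,\sigma_t(\mathcal E).\tag{2}$$

The set $\mathbf{Sched}_1(\mathcal E)$ consists of the schedulers for which $\sigma_s(\mathcal E)$ has mass $1$ for *every* state $s$.

**Definition 3.2.** The sequential semantics of $\mathcal E$ is

$$[\![\mathcal E]\!](s)=\overline{\mathrm{conv}\{\sigma_s(\mathcal E)\mid\sigma\in\mathbf{Sched}_1(\mathcal E)\}} .$$

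We write $\mathcal E\sqsubseteq\mathcal F$ if $[\![\mathcal E]\!](s)\subseteq[\![\mathcal F]\!](s)$ for every $s$.

### 3.2 Simulation

A *completion* of a trace $\beta$ is a maximal trace $\beta e_1\cdots e_n$, with $n\ge0$, such that $\delta\sqsubseteq_{\mathbb H}\lambda(e_i)$ for every $i$. A trace that has a completion is *weakly maximal*.

**Definition 3.3** ([5, Def. 4.9])**.** A *t-simulation* is a map $f:\mathcal T(\mathcal E)\to\mathcal T(\mathcal F)$ with the following properties.

1. $f(\emptyset)=\emptyset$.
2. For every trace $\alpha d$ of $\mathcal E$, either
   - $f(\alpha d)=f(\alpha)$ and $\lambda(d)\sqsubseteq_{\mathbb H}\delta$ (the step *stutters*), or
   - $f(\alpha d)=f(\alpha)e$ for an event $e$ with $\lambda(d)\sqsubseteq_{\mathbb H}\lambda(e)$.
3. Maximal traces are mapped to weakly maximal traces.
4. Each set $f^{-1}(\beta)$ is finite, and the last step of a maximal trace does not stutter.

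We write $\mathcal E\sqsubseteq_{\rm sim}\mathcal F$ if such a map exists.

In [5], Property 3 is phrased for traces of the form $\alpha d$. This makes a difference only when $\emptyset$ is the sole trace of $\mathcal E$, as for the constant $0$. In that case the formulas above give $[\![\mathcal E]\!]=\delta$, so without Property 3 at $\emptyset$ the theorem would fail when $\mathcal F$ is a nontrivial assignment. If $0$ is instead read as a formal bottom element, which is its role in [5], there is nothing to prove.

## 4 Random executions and refinement

A *position* is a pair $(\alpha,t)$ of a trace and a state. An *execution* is a finite sequence of positions that starts at the empty trace, extends the trace by one event at each step, and ends at a maximal trace. A *random execution* $X$ is a random variable whose values are countably many executions. We discard values of probability zero. The *flow* of $X$ consists of the vectors $m_X(\alpha,e,t)$ given by

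$$m_X(\alpha,e,t)(u)=\Pr[X\text{ steps from }(\alpha,t)\text{ to }(\alpha e,u)].$$

**Definition 4.1.** A random execution $X$ is *admissible* if $m_X(\alpha,e,t)\in K_t(\lambda(e))$ for every trace $\alpha e$ and state $t$.

Schedulers provide the basic examples. Given $\sigma$ and $\nu$, consider the Markov chain that starts at $(\emptyset,t)$ with probability $\nu(t)$, steps from $(\alpha,t)$ to $(\alpha e,u)$ with probability $\sigma(\alpha)(e,t)(u)$, and stops at maximal traces. Only countably many positions are reachable. By (1), the chain visits $(\alpha,t)$ with probability $\varphi(\alpha)(t)$. Hence $\sigma_\nu(\mathcal E)(u)$ is the probability that it stops in state $u$, and $\sigma_\nu(\mathcal E)$ has mass at most $1$.

If $\sigma\in\mathbf{Sched}_1(\mathcal E)$, that mass is $1$ by (2), so the chain is a random execution. It is admissible because its flow is $\varphi(\alpha)(t)\,\sigma(\alpha)(e,t)$.

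### 4.1 Simulations preserve admissibility

**Proposition 4.2.** *Let $f:\mathcal T(\mathcal E)\to\mathcal T(\mathcal F)$ satisfy Properties 1–3. For every admissible random execution $Y$ of $\mathcal E$, there is an admissible random execution $X$ of $\mathcal F$ with the same initial and final states.*

**Proof.** Replace each position $(\alpha,t)$ of $Y$ by $(f(\alpha),t)$. A stuttering step of $Y$ from $(\alpha,t)$ to $(\alpha d,u)$ has $u=t$, since $m_Y(\alpha,d,t)\in K_t(\lambda(d))\subseteq K_t(\delta)$. Its image is therefore a repeated position, and we delete the repetition. The last trace of the resulting sequence is weakly maximal. Append the steps of a completion, fixed in advance for each such trace, keeping the state unchanged. This gives a random execution $X$ of $\mathcal F$ with the same initial and final states as $Y$.

A step of $X$ from $\beta$ to $\beta e$ is either the image of exactly one step of $Y$ or an appended step. Therefore

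$$m_X(\beta,e,t)=\sum_{\alpha d:\ f(\alpha)=\beta,\ f(\alpha d)=\beta e}m_Y(\alpha,d,t)\ +\ q\,\delta_t ,\tag{3}$$

where $q$ is the probability that $X$ steps from $(\beta,t)$ to $(\beta e,t)$ by an appended step. Each $d$ in the sum has $\lambda(d)\sqsubseteq_{\mathbb H}\lambda(e)$, and $q>0$ implies $\delta\sqsubseteq_{\mathbb H}\lambda(e)$. So every term lies in $K_t(\lambda(e))$, and hence so does the sum. ∎

### 4.2 Generating schedulers from random executions

The choices made by $X$ may depend on more than its current position. The next proposition, a version of the argument of Derman and Strauch [1], shows that this does not matter.

**Proposition 4.3.** *Let $X$ be an admissible random execution of a feasible ipBES $\mathcal F$, whose initial state has distribution $\nu$. There is a scheduler $\tau$ on $\mathcal F$ such that $\tau_\nu(\mathcal F)$ is the distribution of the final state of $X$.*

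**Proof.** Let $p(\beta)(t)$ be the probability that $X$ visits $(\beta,t)$. An execution that visits a non-maximal trace leaves it by exactly one step, and an execution that visits $\beta e$ enters it by exactly one step from $\beta$. Thus, for non-maximal $\beta$,

$$p(\beta)(t)=\sum_em_X(\beta,e,t)(\Omega),\qquad p(\beta e)(u)=\sum_tm_X(\beta,e,t)(u).\tag{4}$$

If $p(\beta)(t)>0$, put

$$\tau(\beta)(e,t)=\frac{m_X(\beta,e,t)}{p(\beta)(t)} .$$

Otherwise, use feasibility to choose a trace $\beta e$ with $\lambda(e)(t)\neq\emptyset$. Let $\tau(\beta)(e,t)$ be any element of that set, and assign $0$ to the other events. By admissibility and the first identity in (4), $\tau$ is a scheduler.

In both cases $m_X(\beta,e,t)=p(\beta)(t)\,\tau(\beta)(e,t)$. The second identity in (4) is therefore the recurrence (1) for $\tau$. Since $p(\emptyset)=\nu$, the complete run of $\tau$ from $\nu$ is $p$. Summing over maximal traces gives the claim. ∎

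### 4.3 Simulation implies refinement

We can now prove the main result.

**Theorem 4.4.** *Let $\mathcal E$ and $\mathcal F$ be ipBES, with $\mathcal F$ feasible. If some map $\mathcal T(\mathcal E)\to\mathcal T(\mathcal F)$ satisfies Properties 1–3, then $\mathcal E\sqsubseteq\mathcal F$. In particular, $\mathcal E\sqsubseteq_{\rm sim}\mathcal F$ implies $\mathcal E\sqsubseteq\mathcal F$ for feasible and terminating ipBES.*

**Proof.** Let $\sigma\in\mathbf{Sched}_1(\mathcal E)$ and $s\in\Omega$. Since $[\![\mathcal F]\!](s)$ is closed and convex, it suffices to show that it contains $\sigma_s(\mathcal E)$.

Take $\nu\in\mathbb D\Omega$ with $\nu(t)>0$ for every $t$. Applying Propositions 4.2 and 4.3 to the chain of $\sigma$ started from $\nu$ yields a scheduler $\tau$ with $\tau_\nu(\mathcal F)=\sigma_\nu(\mathcal E)$. By (2),

$$\sum_t\nu(t)\,\tau_t(\mathcal F)=\sum_t\nu(t)\,\sigma_t(\mathcal E).\tag{5}$$

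The right-hand side has mass $1$, each $\tau_t(\mathcal F)$ has mass at most $1$, and each $\nu(t)$ is positive. Hence every $\tau_t(\mathcal F)$ has mass $1$. That is, $\tau\in\mathbf{Sched}_1(\mathcal F)$, and so $\tau_s(\mathcal F)\in[\![\mathcal F]\!](s)$.

Isolating the terms with $t=s$ in (5) gives, for every state $u$,

$$\nu(s)\,\bigl|\tau_s(\mathcal F)(u)-\sigma_s(\mathcal E)(u)\bigr|\le1-\nu(s).$$

As $\nu(s)$ can be taken arbitrarily close to $1$, the distribution $\sigma_s(\mathcal E)$ lies in the closed set $[\![\mathcal F]\!](s)$. ∎

## 5 Application: a program that may stop early

A weakly maximal trace can be the image of a finished trace and an unfinished one at the same time. Equation (3) covers this situation without a separate case, as the following example illustrates.

**Example 5.1.** Let $r$ and $r'$ be deterministic atomic programs, and consider

$$\mathcal E=r+r\cdot r',\qquad\mathcal F=r\cdot(1+r'),$$

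where $+$ is nondeterministic choice, $\cdot$ is sequential composition and $1$ is $\mathtt{skip}$. The maximal traces of $\mathcal E$ are $a_1$ and $a_2b$, and those of $\mathcal F$ are $ae_\delta$ and $ab'$. Here $a_1,a_2,a$ are labelled by $r$, the events $b,b'$ by $r'$, and $e_\delta$ by $\delta$. A t-simulation is given by

$$f(\emptyset)=\emptyset,\qquad f(a_1)=f(a_2)=a,\qquad f(a_2b)=ab'.$$

Let $\sigma$ choose $a_1$ and $a_2$ with probability $\frac12$ each, and let $\rho$ be the distribution of the state after $r$. Then (3) gives

$$m_X(a,b',t)=\tfrac12\rho(t)\,r'(t),\qquad m_X(a,e_\delta,t)=\tfrac12\rho(t)\,\delta_t .$$

Since $p(a)=\rho$, the scheduler $\tau$ gives weight $\frac12$ to each of $b'$ and $e_\delta$ wherever $\rho(t)>0$.

This example exposes one of two points left unresolved in the arXiv version of [5]. The formula used there gives $b'$ weight $\frac12$, and the final extension of the scheduler then gives $e_\delta$ weight $1$. The weights add up to $\frac32$. Completing the executions *before* forming the scheduler avoids this problem.

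The other point is that membership in $\mathbf{Sched}_1(\mathcal F)$ requires termination from every initial state, whereas the scheduler in [5] is built and checked for a single one. The full support of $\nu$ in Theorem 4.4 supplies the missing states.

## 6 Conclusion

We have shown that t-simulation implies sequential refinement by transporting random executions along the simulation and then recovering a scheduler. The proof uses the prefix structure of traces, the fact that labels are closed and convex, and the feasibility of the simulating structure. It needs neither Property 4 of a t-simulation nor any termination hypothesis on $\mathcal F$.

The result retains the scope of the original model: the state space is finite, and refinement compares only the outcomes of almost surely terminating schedulers. Extending the argument to an order that also observes divergence would require infinite executions, for which the finiteness condition in Property 4 becomes relevant.
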